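# Independent Steiner Trees in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an undirected graph with a terminal set $R$ and a root $r\in R$. Steiner trees $T_1,\dots,T_k$ are *independent* if, for every terminal $t$, the $t$–$r$ paths in these trees pairwise share no edge and no non-terminal. Such trees can only exist if every terminal has $k$ element-disjoint paths to the root. When all vertices are terminals, the converse is the edge version of the independent tree conjecture of Itai and Rodeh, which is known for $k\le 5$.

We prove the converse for planar graphs and every $k$. Our starting point is the decomposition of element-connected networks into trees, which underlies the parameterized algorithms of Feldmann, Mukherjee, and van Leeuwen for survivable network design. We obtain the following results.

- If the terminals of a planar graph are $k$-element-connected, then the graph has $k$ independent Steiner trees. This is optimal, and the trees can be computed in polynomial time.
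- In particular, the edge version of the Itai–Rodeh conjecture holds for all planar multigraphs. Here the trees can be computed in near-linear time.
- If each of several terminal groups in a planar graph is $(2k+2)$-edge-connected, then there are $k$ edge-disjoint Steiner forests. The same holds for element-connectivity. This is within an additive 2 of the bound conjectured by Kriesell and of its extension to forests.

## 1 Introduction

A simple way to route messages to a root is to forward them along a tree, but then one failed edge can cut off a large part of the network. Itai and Rodeh [19] proposed to use several trees at once. Spanning trees $T_1,\dots,T_k$ with root $r$ are *edge-independent* if, for every vertex $v$, the $k$ tree paths from $v$ to $r$ are pairwise edge-disjoint. The trees themselves may overlap. After any $k-1$ edge failures, every vertex still reaches the root in one of them. The *Edge Conjecture* states that every $k$-edge-connected graph has $k$ edge-independent spanning trees for every root. The *Vertex Conjecture* is the analogous statement for $k$-connected graphs and internally vertex-disjoint paths.

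Both conjectures hold for $k=2$ [19]. The Vertex Conjecture was proved for $k=3$ by Cheriyan and Maheshwari [8] and by Zehavi and Itai [28], for $k=4$ by Curran, Lee, and Yu [9], and for planar graphs by Huck [18]. It was once believed to imply the Edge Conjecture [21], but the proof of this implication is flawed [15]. The Edge Conjecture is known for $k=3$ (see [25]), for $k=4$ by Hoyer and Thomas [17], and for $k=5$ by Ali and Lee [2]. For larger $k$, the theorem of Nash-Williams and Tutte provides $\lfloor k/2\rfloor$ edge-disjoint spanning trees. To our knowledge the conjecture was open for $k\ge 6$ even on planar multigraphs.

In network design one usually needs to protect only a set $R$ of *terminals*, and the other vertices are called *Steiner vertices*. An *element* is an edge or a Steiner vertex. The *element-connectivity* $\kappa'_G(s,t)$ of two terminals is the maximum number of element-disjoint paths between them. A *Steiner tree* is a tree containing $R$. Given a root $r\in R$, we call Steiner trees $T_1,\dots,T_k$ *independent* if, for every terminal $t\ne r$, the $t$–$r$ paths in these trees are pairwise element-disjoint. Throughout, graphs may have parallel edges.

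Aazami, Cheriyan, and Jampani [1] showed that a planar graph with $k$-element-connected terminals has $\lfloor k/2\rfloor-1$ element-disjoint Steiner trees, and these are in particular independent. Our main result shows that for independence no loss is necessary.

**Theorem 1.1.** *Let $G$ be a planar graph with terminal set $R$ and root $r\in R$. If $\kappa'_G(t,r)\ge k$ for all $t\in R\setminus\{r\}$, then $G$ has $k$ independent Steiner trees, and they can be computed in polynomial time.*

The condition is clearly necessary. If all vertices are terminals, then the elements are the edges, and we obtain the planar case of the Edge Conjecture.

**Theorem 1.2.** *Every $k$-edge-connected planar multigraph has $k$ edge-independent spanning trees for every root. They can be computed in $O(m\log^3 m)$ time, where $m$ is the number of edges.*

A simple planar graph has edge-connectivity at most 5, so the new cases of Theorem 1.2 involve parallel edges, i.e., networks with integer capacities. In Theorem 1.1, every value of $k$ occurs already in simple planar graphs.

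By Theorem 1.1, a subgraph of a planar graph contains $k$ independent Steiner trees if and only if it is feasible for the element-connectivity Survivable Network Design Problem with demand $k$ between the root and every other terminal. This problem has a polynomial-time 2-approximation [13]. Feldmann, Mukherjee, and van Leeuwen [11] solve it exactly in $2^{O(\ell\log\ell)}n^{O(1)}$ time, where $\ell$ is the number of edges of the solution. Hence we get the following.

**Corollary 1.3.** *In a planar graph with non-negative edge costs, a cheapest subgraph containing $k$ independent Steiner trees can be 2-approximated in polynomial time, and computed exactly in $2^{O(\ell\log\ell)}n^{O(1)}$ time.*

If the trees have to be disjoint, a factor of 2 is lost already for spanning trees. Kriesell [22] conjectured that a $2k$-edge-connected terminal set always has $k$ edge-disjoint Steiner trees. The conjecture extends to terminals that are partitioned into groups (see [29]), where a *Steiner forest* is a forest in which each group lies in one component. For planar graphs, Chekuri and Korula [7] showed that element-connectivity about $5k$ within each group gives $k$ element-disjoint Steiner forests. As a second application of our starting point, we lower the factor 5 to 2.

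**Theorem 1.4.** *Let $G$ be a planar graph whose terminals are partitioned into groups. If any two terminals of the same group are joined by $2k+2$ element-disjoint (edge-disjoint) paths, then $G$ has $k$ element-disjoint (edge-disjoint) Steiner forests.*

This does not settle Kriesell's conjecture for planar graphs, since it may give one tree fewer than conjectured.

### 1.1 Our techniques.

The key idea of [11] is to apply the reduction lemma of Chekuri and Korula [7] exhaustively. This splits a network into trees, each of which needs to serve only one of the disjoint paths of any terminal pair. In [11] this allows the trees to be computed separately. We use that the decomposition is obtained by deletions and contractions, and so preserves planarity. In Section 2 we contract each tree to a vertex and obtain a planar bipartite graph. It then suffices to keep the $k$ paths of a terminal from meeting in a Steiner vertex.

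In Section 3 we let every edge of this graph distribute $k$ units among its endpoints and its faces, such that all vertices and faces, apart from the root and one face at the root, receive $k$ units. By planarity, these numbers define a colouring in which every vertex other than the root has one outgoing edge of each of $k$ colours. Euler's formula shows that each colour forms a tree. It also shows that two paths with a common start can only meet again if their last edges together give at least $k$ units to the region between them. We exclude this at Steiner vertices by a one-sided rule: an edge, when directed towards its Steiner vertex, gives nothing to the face on its left. A distribution obeying this rule is obtained from Edmonds' branching theorem, after replacing every Steiner vertex by a directed cycle.

Several ingredients have earlier sources. Assigning each edge to a vertex or a face is the correspondence of Temperley between spanning trees and perfect matchings (see [20]), and its one-sided form goes back to Tutte [27]. Cyclic corner labellings were introduced by Schnyder [26] and extended by Felsner [12]. The closest precedent for our colouring is the work of Bernardi and Fusy [3], who use such labellings to cover a $k$-regular $k$-edge-connected plane graph by $k$ spanning trees. Bernardi, Fusy, and Liang [4] generalize this under other restrictions on the degrees. Our construction needs no such restriction, and handles Steiner vertices.

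The proof of Theorem 1.4 in Section 4 follows the contraction scheme of [7], including its use of a grid. We contract a dense set of terminals where [7] contracts a pair, and we find this set with a count similar to that of [1]. Section 5 contains some open problems.

### 1.2 Additional related results.

The reduction lemma was first proved for global element-connectivity by Hind and Oellermann [16]. Feldmann, Mukherjee, and van Leeuwen [11] extend it to vertex-connectivity at most 3. Maheshwari, Murali, and Smid [24] study *completely* independent Steiner trees, a different notion that has no distinguished root.

For general graphs, Lau [23] proved Kriesell's conjecture up to a constant factor. For Eulerian graphs, Chekuri and Shepherd [6] proved the version for forests.

## 2 Reduction to bipartite graphs

We use the following result.

**Lemma 2.1 (reduction lemma [7]).** *Let $G$ be a graph with terminal set $R$, and let $e$ be an edge between two Steiner vertices. Then for $G'=G-e$ or for $G'=G/e$ we have $\kappa'_{G'}(s,t)=\kappa'_G(s,t)$ for all $s,t\in R$.*

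We may assume that no two terminals are adjacent, since subdividing an edge by a Steiner vertex affects neither planarity nor element-connectivity. Every edge then has a Steiner endpoint. Thus two paths between terminals are element-disjoint as soon as they have no common Steiner vertex.

**Lemma 2.2.** *Given a planar graph $G$ with terminal set $R$, one can compute in polynomial time a simple planar bipartite graph $B$ with sides $R$ and $S$ such that*

1. *every vertex of $S$ has degree at least 2,*
2. *$\kappa'_B(s,t)=\kappa'_G(s,t)$ for all $s,t\in R$, and*
3. *there are vertex-disjoint trees $G_s\subseteq G-R$, one for each $s\in S$, such that every edge $ts$ of $B$ corresponds to an edge of $G$ between $t$ and $G_s$.*

*Proof.* Apply Lemma 2.1 until no two Steiner vertices are adjacent, deciding between deletion and contraction by maximum flow computations. Discard loops and all but one edge of each parallel class along the way. Finally delete the Steiner vertices of degree at most 1. These clean-up steps do not change the element-connectivity, because a Steiner vertex lies on at most one path of an element-disjoint family. The result is a minor of $G$, and $G_s$ is formed by the edges contracted into $s$. ∎

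A subgraph of $B$ *lifts* to $G$ by replacing each Steiner vertex $s$ by $G_s$. Trees lift to trees. A path in the lifted tree meets $G_s$ only if the corresponding path in $B$ contains $s$. Hence independent Steiner trees lift to independent Steiner trees, and element-disjoint Steiner forests lift to element-disjoint Steiner forests. After removing Steiner leaves, we can undo the subdivisions.

## 3 Existence of independent Steiner trees

In this section we prove Theorems 1.1 and 1.2. We assume $k\ge 1$ and $|R|\ge2$, and work in the graph $B$ of Lemma 2.2, which is then connected. Fix an embedding of $B$ in the sphere and a face $f_0$ incident with $r$.

### 3.1 Construction.

A *dart* $uv$ is an edge directed from $u$ to $v$. A *weighting* of $B$ assigns four non-negative integers to each edge $e=\{u,v\}$. The edge *gives* $a(u,e)$ to $u$ and $a(v,e)$ to $v$. It gives $b(uv)$ to the face on the right of the dart $uv$, and $b(vu)$ to the face on the left of $uv$. We require the following.

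- **(W1)** Every edge gives $k$ in total.
- **(W2)** The root $r$ and the face $f_0$ receive $0$. Every other vertex and every other face receives $k$ in total.
- **(W3)** For every edge $e=\{t,s\}$ with $t\in R$ and $s\in S$, we have $a(t,e)\le1$ and $b(st)=0$.

To find a weighting we use Edmonds' theorem [10]: if in a digraph at least $k$ arcs leave every non-empty vertex set not containing $r$, then there are $k$ arc-disjoint spanning arborescences directed towards $r$.

**Lemma 3.1.** *The graph $B$ has a weighting.*

*Proof.* We define a plane digraph $D$ on $R$ with one arc $\alpha(e)$ for each edge $e=\{t,s\}$ of $B$, where $t\in R$ and $s\in S$. The boundary walk of the face on the right of the dart $ts$ continues with a dart $st'$. Since $s$ has degree at least 2 and $B$ is simple, $t'\neq t$. Let $\alpha(e)$ go from $t$ to $t'$, and draw it inside this face along the walk $t,s,t'$.

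The arcs belonging to a Steiner vertex $s$ form a directed cycle through its neighbours. This cycle bounds a face of $D$, which contains $s$. Each face of $B$ contains exactly one further face of $D$. We thus identify the faces of $D$ with the Steiner vertices and the faces of $B$. The two faces of $D$ incident with $\alpha(e)$ are $s$ and the face on the right of $ts$.

Let $\emptyset\ne X\subseteq R\setminus\{r\}$. A terminal of $X$ has $k$ element-disjoint paths to $r$. Each of them contains a Steiner vertex with neighbours in both $X$ and $R\setminus X$, and the cycle of such a vertex has an arc leaving $X$. So at least $k$ arcs leave $X$, and $D$ has $k$ arc-disjoint spanning arborescences directed towards $r$.

Consider one such arborescence $A$. The arcs outside $A$ form a spanning tree of the planar dual of $D$, which we root at $f_0$. Let each arc of $A$ give one unit to its tail. Let each other arc give one unit to whichever of its two faces is the child in the dual tree. Then every arc gives exactly one unit. Every terminal other than $r$ and every face of $D$ other than $f_0$ receives exactly one unit.

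Now sum over the $k$ arborescences, and attribute the units of $\alpha(e)$ to $e$. This yields (W1) and (W2). An edge $e=\{t,s\}$ gives only to $t$, to $s$, and to the face on the right of $ts$, so we can set $b(st)=0$. It gives at most one unit to $t$, as the arborescences are arc-disjoint. ∎

Fix a weighting. A *corner* is the angle between two consecutive edges at a vertex. For a dart $uv$ of an edge $e$, its *tail corner* is the corner at $u$ that follows $e$ in clockwise order. Its *head corner* is the corner at $v$ that precedes $e$ in clockwise order. Both lie on the right of the dart.

**Lemma 3.2.** *The corners can be labelled by elements of $\mathbb Z_k$ such that*

1. *passing clockwise around a vertex $u$ over an edge $e$ increases the label by $a(u,e)$, and*
2. *passing from the tail corner to the head corner of a dart $uv$ increases the label by $b(uv)$.*

*Proof.* Form a digraph on the corners whose arcs are the steps in (1) and (2), and give each arc its prescribed increment. This digraph is connected and is naturally drawn in the sphere, with one face for each vertex, each edge, and each face of $B$. Each of its faces is bounded by a directed cycle. By (W1) and (W2), the increments along such a cycle sum to $0$ or $k$. The facial cycles generate the cycle space, so the signed sum of increments along every cycle is $0$ modulo $k$. We may therefore label one corner arbitrarily and propagate the labels. ∎

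For each vertex $u\neq r$ and each incident edge $e$, place $a(u,e)$ *tokens* side by side on the end of $e$ at $u$. This arranges $k$ tokens in a cyclic order around $u$. We view each token as increasing the label by one when it is passed clockwise, and we *colour* it by the label reached just after it. The colours then increase by one in clockwise order, and each $i\in\mathbb Z_k$ occurs exactly once at $u$.

Let $\mathrm{out}_i(u)$ be the edge holding the token of colour $i$ at $u$, and let
$$T_i=\{\mathrm{out}_i(u)\mid u\ne r\}.$$
If $\mathrm{out}_i(u)=\{u,v\}$, we call the dart $uv$ an *$i$-step*.

### 3.2 Correctness.

We show that the sets $T_i$ are independent spanning trees of $B$. We first describe how consecutive $i$-steps are positioned.

Let $uv$ be an $i$-step along the edge $e$. Among the tokens of $u$ on $e$, let $x_i(u)$ lie clockwise after the token of colour $i$, and let $y_i(u)$ lie before it. Define
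$$\mathrm{right}_i(u)=x_i(u)+b(uv),\qquad \mathrm{left}_i(u)=y_i(u)+b(vu).$$
Since $x_i(u)+y_i(u)+1=a(u,e)$, condition (W1) gives
$$\mathrm{right}_i(u)+\mathrm{left}_i(u)+1=k-a(v,e).\tag{1}$$

**Lemma 3.3.** *Let $uv$ be an $i$-step along $e$ with $v\ne r$. Read the tokens of $v$ that are not on $e$ counterclockwise, starting from $e$. Then we meet $\mathrm{right}_i(u)$ tokens, then the token of colour $i$, and then $\mathrm{left}_i(u)$ further tokens. In particular, $\mathrm{out}_i(v)\neq e$.*

*Proof.* The tail corner of $uv$ has label $i+x_i(u)$, so its head corner has label $i+\mathrm{right}_i(u)$. Going counterclockwise from the head corner, the tokens of $v$ therefore have colours $i+\mathrm{right}_i(u)$, $i+\mathrm{right}_i(u)-1$, and so on. By (1), we meet exactly $\mathrm{right}_i(u)+\mathrm{left}_i(u)+1$ tokens before returning to $e$. ∎

Now let $C$ be a cycle of $B$ avoiding $r$, and let $\Delta$ be the open disc bounded by $C$ that does not contain $r$. Then $\Delta$ does not contain $f_0$ either. For an edge $e$ of $C$, let $b_\Delta(e)$ be the amount that $e$ gives to its incident face in $\Delta$. For a vertex $u$ of $C$, let $a_\Delta(u)$ be the number of tokens of $u$ on edges lying in $\Delta$.

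**Lemma 3.4.** *We have $\displaystyle\sum_{e\in E(C)}b_\Delta(e)-\sum_{u\in V(C)}a_\Delta(u)=k$.*

*Proof.* Let $n'$, $m'$, and $f'$ be the numbers of vertices, edges, and faces of $B$ in $\Delta$. By Euler's formula, $n'-m'+f'=1$. These vertices and faces receive $k(n'+f')$ in total. The edges in $\Delta$ give $km'$, of which $\sum_u a_\Delta(u)$ goes to vertices of $C$ and the rest stays in $\Delta$. The only other contribution comes from the edges of $C$. Hence
$$k(n'+f')=km'-\sum_u a_\Delta(u)+\sum_e b_\Delta(e),$$
and the claim follows. ∎

The sum in Lemma 3.4 telescopes along steps of one colour. Suppose that $uv$ is an $i$-step along an edge $e$ of $C$, with $\Delta$ on its right. By definition,
$$b_\Delta(e)=\mathrm{right}_i(u)-x_i(u).\tag{2}$$
Suppose that the $i$-step from $v$ also lies on $C$. The $\mathrm{right}_i(u)$ tokens of Lemma 3.3 then consist of the tokens of $v$ on edges in $\Delta$, followed by $x_i(v)$ tokens on $\mathrm{out}_i(v)$. Thus
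$$a_\Delta(v)=\mathrm{right}_i(u)-x_i(v).\tag{3}$$
If $\Delta$ is on the left, we read the tokens clockwise instead. Then (2) and (3) hold with $\mathrm{left}_i$ and $y_i$ in place of $\mathrm{right}_i$ and $x_i$.

**Lemma 3.5.** *Each $T_i$ is a spanning tree of $B$, and the path from a vertex to $r$ in $T_i$ consists of $i$-steps.*

*Proof.* Every vertex other than $r$ has exactly one outgoing $i$-step, so it suffices to exclude a directed cycle of $i$-steps. Such a cycle avoids $r$. It has length at least 3, since $B$ is simple and Lemma 3.3 forbids returning along the same edge. Summing (2) and (3) around the cycle, or their versions for the left side, gives $\sum_e b_\Delta(e)-\sum_u a_\Delta(u)=0$. This contradicts Lemma 3.4. ∎

**Lemma 3.6.** *For $i\ne j$ and every terminal $t$, the $t$–$r$ paths in $T_i$ and $T_j$ have no common Steiner vertex.*

*Proof.* Call these paths $P$ and $Q$, and assume the contrary. Let $w$ be the first Steiner vertex of $P$ that lies on $Q$. Let $u$ be the last vertex of $Q$ before $w$ that also lies on $P$ before $w$. It exists because $t$ is such a vertex, and it is a terminal by the choice of $w$.

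The subpaths $P[u,w]$ and $Q[u,w]$ are internally vertex-disjoint. Their first edges differ, since by (W3) a terminal has at most one token on each edge. So they form a cycle $C$, which avoids $r$. The disc $\Delta$ lies on the right of one subpath and on the left of the other. From here on the roles of $P$ and $Q$ are symmetric, and we assume that $\Delta$ is on the right of $P[u,w]$.

Let $p$ and $q$ be the vertices preceding $w$ on $P$ and $Q$, respectively. Both are terminals, as $B$ is bipartite. By (2) and (3), the edges and internal vertices of $P[u,w]$ contribute $\mathrm{right}_i(p)-x_i(u)$ to the sum in Lemma 3.4. Likewise, those of $Q[u,w]$ contribute $\mathrm{left}_j(q)-y_j(u)$. Therefore
$$k=\mathrm{right}_i(p)+\mathrm{left}_j(q)-x_i(u)-y_j(u)-a_\Delta(u)-a_\Delta(w)\le \mathrm{right}_i(p)+\mathrm{left}_j(q).$$

By (1) we have $\mathrm{right}_i(p)\le k-1$. By (W3) we have $y_j(q)=0$ and $b(wq)=0$, and so $\mathrm{left}_j(q)=0$. This gives $k\le k-1$, a contradiction. ∎

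*Proof of Theorem 1.1.* By Lemmas 3.5 and 3.6, the $k$ trees $T_i$ are independent Steiner trees of $B$. They lift to $G$ as described in Section 2.

It remains to compute a weighting. Consider the network with a source of supply $k$ for each edge of $B$, and a sink of demand $k$ for each vertex other than $r$ and each face other than $f_0$. The source of an edge $\{t,s\}$ has an arc of capacity 1 to $t$, and arcs of capacity $k$ to $s$ and to the face on the right of $ts$. Arcs to $r$ and $f_0$ are omitted. The weightings are exactly the integral flows that meet all supplies and demands. By Lemma 3.1, an integral maximum flow is such a flow. The labels are then found by a graph search, and they determine the trees. ∎

*Proof of Theorem 1.2.* Take $R=V(G)$. Then $B$ is obtained by subdividing every edge, and independence is edge-independence.

The network above has size $O(m)$. It is planar, since we can place each source on its edge and each face node in its face. Supplies and demands can be enforced by pendant arcs. A maximum flow with multiple sources and sinks in a planar digraph can be found in $O(m\log^3m)$ time [5], and it is integral for integral capacities.

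The labels take $O(m)$ time. By Lemma 3.3, a path entering a subdivision vertex leaves along the other edge. So it suffices to colour the tokens at the terminals, of which there are at most $2m$. ∎

## 4 Packing Steiner forests

In this section we prove Theorem 1.4. We need the following theorem of Frank, Király, and Kriesell [14]. Suppose that, for every partition of the vertices of a hypergraph into $q\geq 2$ parts, at least $k(q-1)$ hyperedges meet two or more parts. Then the hyperedges can be partitioned into $k$ connected spanning subhypergraphs.

*Proof of Theorem 1.4.* We allow groups of size one. The edge version then follows from the element version, by turning every Steiner vertex into a terminal with a group of its own. We prove the element version by induction on $|R|$, the case $R=\emptyset$ being trivial. It suffices to find $k$ element-disjoint subgraphs that each connect every group.

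*Case 1: some group is a single terminal $v$.* Let $d$ be the degree of $v$. Replace $v$ by a $d\times d$ grid of Steiner vertices, and attach the edges of $v$, in their cyclic order, to the tops of the $d$ columns. The new graph is planar.

We claim that the element-connectivity between the other terminals does not decrease. Let $Z$ be a set of elements that separates two of them in the new graph, and suppose that $z$ of its elements belong to the grid. If $z\ge d$, replace these by all edges at $v$. Otherwise, replace them by the at most $z$ edges at $v$ whose columns meet $Z$. In the latter case some row avoids $Z$, and it connects all columns that avoid $Z$. So in both cases the resulting set separates the two terminals in $G$, and it has size at most $|Z|$. The claim follows from Menger's theorem.

By induction the new graph has $k$ element-disjoint Steiner forests. Contracting the grid back to the terminal $v$ gives the required subgraphs of $G$.

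*Case 2: every group has at least two terminals.* Pass to the graph $B$ of Lemma 2.2, in which every terminal has degree at least $2k+2$. As $B$ is simple, planar, and bipartite,
$$(2k+2)|R|\le |E(B)|\le 2(|R|+|S|)-4,$$
and so $|S|\ge k|R|+2$.

For $U\subseteq R$, let $S(U)$ be the set of Steiner vertices whose neighbours all lie in $U$. Choose an inclusion-wise minimal $U$ with $|U|\ge2$ and $|S(U)|\ge k(|U|-1)$. It exists, since $R$ has these properties.

Consider a partition of $U$ into $q\ge2$ parts. Every part $U'$ satisfies $|S(U')|\le k(|U'|-1)$. This follows from minimality if $|U'|\ge2$, and from Lemma 2.2(1) if $|U'|=1$. Hence at least $k(q-1)$ vertices of $S(U)$ have neighbours in two or more parts. By the theorem above, $S(U)$ can be partitioned into sets $S_1,\dots,S_k$ such that each $B[U\cup S_i]$ is connected.

Contract the connected subgraph $B[U\cup S(U)]$ to a single terminal, and merge all groups that meet $U$. The new graph is planar and has fewer terminals. Element-disjoint paths survive a contraction into a terminal. Moreover, $\kappa'(s,t)\ge\min\{\kappa'(s,u),\kappa'(u,t)\}$ holds for any three terminals. So every group is still $(2k+2)$-element-connected, and by induction the new graph has $k$ element-disjoint Steiner forests. Adding $B[U\cup S_i]$ to the $i$-th forest gives $k$ element-disjoint subgraphs of $B$ that connect every group. These lift to $G$. ∎

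## 5 Open problems

Our results leave several questions open.

- Does Theorem 1.1 hold for all graphs? This would imply the Edge Conjecture. Our proof already fails on the torus, where the labels of Lemma 3.2 need not exist and a cycle need not bound a disc.

- Suppose that the terminals of a planar graph are only $k$-edge-connected. Are there $k$ Steiner trees in which the paths of each terminal are edge-disjoint? Replacing Steiner vertices by grids is not enough here, because a tree may cross a grid twice and then no longer be a tree after the contraction.

- Is there a version of Theorem 1.1 for vertex-connectivity, where the paths may not share terminals either? The decomposition into trees is available for vertex-connectivity at most 3, but not beyond [11].

- Can $2k+2$ be replaced by $2k$ in Theorem 1.4? This would prove Kriesell's conjecture for planar graphs.
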